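\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\TC}{{\mathcal T}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\XX}{{\mathfrak X}}
\newcommand{\nn}{{\mathfrak n}_-}
\newcommand{\sv}{{\mathfrak s}}
\newcommand{\Ess}{{\mathcal E}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\pagestyle{plain}
\title{Tangent cones of involutions and pairs of drift configurations}
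\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tangent cone of a Schubert variety at the standard flag is a union of coadjoint orbits of the Borel subgroup. Ignatyev conjectured that for an involution it is the closure of a single orbit. We show that this fails in $S_n$ for every $n\geq 16$, and that it fails for almost all involutions as $n\to\infty$. The proof uses configurations of cells, resembling the \emph{drift configurations} of Li and Yong, two at a time: a pair of configurations that covers the board produces an extra irreducible component. We find such a pair on a toroidal board. On planar boards the same method proves the conjecture for an infinite family of involutions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $B\subset GL_n(\CC)$ be the group of invertible upper triangular matrices. Each Schubert variety $X_w\subseteq GL_n/B$ contains the standard flag $e_{id}$, which is fixed by $B$. Hence the {\bf tangent cone} $\TC_w$ of $X_w$ at $e_{id}$ is a $B$-stable subvariety of the tangent space to $GL_n/B$. (We give tangent cones their reduced structure.) This tangent space is the coadjoint representation of the unitriangular group, and A.~Kirillov \cite{Kirillov} proposed the cones $\TC_w$ as a tool for organizing its orbits.

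The connection is closest for involutions. M.~Ignatyev \cite{Ignatyev} attached a $B$-orbit $\Omega_z$ to each involution $z\in S_n$. He proved that the closures of these orbits are ordered by Bruhat order and that $\overline{\Omega_z}$ is an irreducible component of $\TC_z$. He conjectured that there is no other component. The conjecture agrees with the computations of D.~Eliseev and A.~Panov \cite{EP} for $n\leq 5$. One of its consequences, that distinct involutions have distinct tangent cones, was proved in \cite{EI} and extended to other types in \cite{BIS}. We know of no earlier proof or counterexample for the conjecture itself.

In a different direction, L.~Li and A.~Yong \cite{LY:deg,LY:drift} studied tangent cones of \emph{covexillary} Schubert varieties, those indexed by $3412$-avoiding permutations. They degenerate the cone to a union of coordinate subspaces. These subspaces are indexed by the ways in which the boxes of one Young diagram can drift along the diagonals of a larger one, the \emph{board}. (Diagrams of this kind also appear in \cite{IN,KMY}.) Counting configurations gives the multiplicity, and letting boxes drift in groups gives the Kazhdan-Lusztig polynomial.

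This paper considers \emph{pairs} of similar configurations. An involution equals its inverse, so each rank condition defining $X_z$ is imposed twice, once on a matrix and once on its inverse. In the tangent cone the two copies collide, and their difference survives. When two configurations cover the board, there are enough differences to fill a new component. This cannot happen on the boards of \cite{LY:drift}. It does happen when the board is closed up into a torus, and that board belongs to a singularity found by M.~Kashiwara and Y.~Saito \cite{KS} in their work on characteristic cycles.

\subsection{Statements of the conjecture and main theorems}
Identify the tangent space at $e_{id}$ with the space $\nn$ of strictly lower triangular matrices. Then $b\in B$ sends $M$ to the strictly lower triangular part of $bMb^{-1}$. Write $E_{ij}$ for the matrix units. For an involution $z$, let $\Omega_z$ be the orbit of
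\[f_z=\sum_{j<z(j)}E_{z(j),j}.\]

\begin{conjecture}[Ignatyev \cite{Ignatyev}]\label{conj:ign}
If $z\in S_n$ is an involution, then $\TC_z=\overline{\Omega_z}$.
\end{conjecture}

Equivalently, $\TC_z$ is irreducible. Our main result is that this is the exception.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(I)] The tangent cone of the involution
\[z=[14,10,16,12,13,9,15,11,6,2,8,4,5,1,7,3]\in S_{16}\]
is reducible. Conjecture~\ref{conj:ign} is false for every $n\geq 16$.
\item[(II)] For every $n$, some involution in $S_n$ has a tangent cone with at least $2^{\lfloor n/16\rfloor}$ irreducible components.
\item[(III)] Fix $K$. Among the involutions $z\in S_n$, the proportion for which $\TC_z$ has at most $K$ irreducible components tends to $0$ as $n\to\infty$.
\end{itemize}
\end{theorem}

The extra components come from a criterion that we now state. Let $v<w$ in the Bruhat order on $S_m$, and put $d=\ell(w)-\ell(v)$. A {\bf cell} is a pair $(i,j)$ with $i>j$ and $v(i)>v(j)$. Let $\sv_v$ be the span of the $E_{ij}$ over all cells. The {\bf Kazhdan-Lusztig variety}
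\[\NN_{v,w}=\{\xi\in\sv_v:\ v(1+\xi)\in\overline{BwB}\}\]
is irreducible of dimension $d$. Let $\KK_{v,w}$ be its tangent cone at $0$.

An integer weight $\omega$ on the cells defines a diagonal action $t^\omega$ of $\CC^*$ on $\sv_v$. For a closed set $Y\subseteq\sv_v$, write $Y^\omega$ for the limit of $t^\omega Y$ as $t\to0$. For a set $\DD$ of cells, let $L_\DD\subseteq\sv_v$ be the subspace on which the coordinates in $\DD$ vanish.

\begin{definition}\label{def:cover}
An {\bf $\omega$-configuration} is a set $\DD$ of cells such that $\dim L_\DD=d$ and $L_\DD\subseteq\KK_{v,w}^\omega$. We call $(v,w)$ a {\bf covering pair} if, for some $\omega$, there are two $\omega$-configurations whose union contains every cell.
\end{definition}

If $w$ is covexillary, then for a suitable $\omega$ these are the drift configurations of \cite{LY:drift} in which every box moves on its own.

Let $z\in S_n$ be an involution and let $p\leq n$. A {\bf $w$-window below $p$} is a set $I\subseteq\{1,\dots,p\}$ of $m$ consecutive integers such that the values $z(i)$, $i\in I$, all exceed $p$ and appear in the same relative order as $w$.

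\begin{theorem}\label{thm:criterion}
Let $(v,w)$ be a covering pair. If an involution $z$ has $N$ pairwise disjoint $w$-windows below some $p$, then $\TC_z$ has at least $2^N$ irreducible components.
\end{theorem}

\begin{example}\label{exa:planar}
For $v=2143$ and $w=4231$, the variety $\NN_{v,w}$ consists of the singular $2\times2$ matrices. One box, marked $+$, drifts on a $2\times 2$ board:
\[\begin{array}{|c|c|}\hline \phantom{+}&\phantom{+}\\ \hline +&\\ \hline\end{array}
\qquad\qquad
\begin{array}{|c|c|}\hline \phantom{+}&+\\ \hline &\phantom{+}\\ \hline\end{array}\]
Two cells are never visited.\qed
\end{example}

\begin{example}\label{exa:torus}
Take the board $({\mathbb Z}/4)^2$, with rows numbered from the bottom. Moving every box of $\Pi$ one step northeast gives $\Pi'$:
\[\Pi=\begin{array}{|c|c|c|c|}\hline
 & &+& \\ \hline +& &+&+\\ \hline +& & & \\ \hline +&+&+& \\ \hline\end{array}
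\qquad\qquad
\Pi'=\begin{array}{|c|c|c|c|}\hline
+&+& &+\\ \hline &+& & \\ \hline &+&+&+\\ \hline & & &+\\ \hline\end{array}\]
The two sets are complementary. In Section~3 we deduce from this that $v=21654387$ and $w=62845173$ form a covering pair.\qed
\end{example}

For $w\in S_m$ and $h\geq0$, let $\widehat w_h\in S_{2m+h}$ be the involution that sends $i$ to $m+h+w(i)$ for $i\leq m$ and reverses the $h$ middle positions. It has a $w$-window below $m$. Thus Theorem~\ref{thm:criterion} applies to it whenever $w$ is the top of a covering pair. Planar boards give the opposite conclusion.

\begin{theorem}\label{thm:positive}
If $w\in S_m$ is covexillary and $h\geq 2m$, then Conjecture~\ref{conj:ign} holds for $\widehat w_h$.
\end{theorem}

The involutions $\widehat w_h$ contain $3412$ unless $w$ is the longest permutation, so they lie outside the class treated in \cite{LY:deg,LY:drift}.

\subsection{Organization and contents}
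Section~2 collects preliminaries and proves Theorem~\ref{thm:criterion}. In Section~3 we construct the covering pair and prove Theorem~\ref{thm:main}. Section~4 proves Theorem~\ref{thm:positive}. In Section~5 we give a short counterexample to a second conjecture on the cones $\TC_w$, due to Fuchs, Kirillov, Morier-Genoud and Ovsienko. Section~6 contains some questions.

\section{Components of the tangent cone $\TC_z$}

\subsection{Preliminaries}
The matrix of a permutation $w$ has its $1$'s in positions $(w(j),j)$. For a matrix $g$, let $g[a,b]$ be the submatrix in columns $1,\dots,a$ and rows $b+1,b+2,\dots$. Put $r_w(a,b)=\#\{j\leq a: w(j)>b\}$. An invertible matrix $g$ lies in $BwB$ if and only if $\rank g[a,b]=r_w(a,b)$ for all $a,b$. It lies in $\overline{BwB}$ if and only if
\begin{equation}\label{eqn:rank}
\rank g[a,b]\leq r_w(a,b)
\end{equation}
for all $a,b$. By \cite{Fulton}, it suffices to impose (\ref{eqn:rank}) on the {\bf essential set}
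\[\Ess(w)=\{(a,b):\ w(a)\leq b<w(a+1),\ \ w^{-1}(b)\leq a<w^{-1}(b+1)\}.\]

The tangent cone at $0$ of an irreducible affine variety $Y$ has pure dimension $\dim Y$. It consists of the vectors $M$ for which $Y$ contains a holomorphic arc $t^kM+O(t^{k+1})$ with $k\geq1$; see \cite{Whitney}. Substituting powers of $t$, we may use the same $k$ for finitely many arcs. Thus $\TC_w$ has pure dimension $\ell(w)$, and $M\in\TC_w$ exactly when $\overline{BwB}$ contains an arc of lower unitriangular matrices
\[g(t)=1+t^kM+O(t^{k+1}).\]

For $a\leq b$, the function $M\mapsto\rank M[a,b]$ on $\nn$ is $B$-invariant. Indeed, $B$ acts on this submatrix by multiplying it on both sides by invertible matrices. Finally, we use Ignatyev's formula \cite{Ignatyev}:
\begin{equation}\label{eqn:dim}
\dim\Omega_z=\ell(z)\quad\text{for every involution $z$.}
\end{equation}

\subsection{Differences of tangent directions}
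The first lemma is an instance of the principle that joins can be bounded by degeneration \cite{SU,SS}.

\begin{lemma}\label{lemma:join}
If $(v,w)$ is a covering pair, then the closure of $\{\xi-\xi':\xi,\xi'\in\KK_{v,w}\}$ contains an irreducible closed cone $\Delta$ of dimension $2d$.
\end{lemma}
\begin{proof}
Call this closure $\Sigma$. Any two points of $\KK_{v,w}^\omega$ are the limits of $t^{k\omega}\xi(t)$ and $t^{k\omega}\xi'(t)$, for meromorphic arcs $\xi(t),\xi'(t)$ in $\KK_{v,w}$ and a common $k$. Subtracting shows that their difference lies in $\Sigma^\omega$. If $\DD\cup\DD'$ contains every cell, then $L_\DD\cap L_{\DD'}=0$. Hence $\Sigma^\omega$ contains the $2d$-dimensional space $L_\DD+L_{\DD'}$, and $\dim\Sigma\geq\dim\Sigma^\omega\geq2d$.

Now $\Sigma$ is the union of the closures of the sets $K-K'$, where $K,K'$ run over the components of $\KK_{v,w}$. Each closure is an irreducible cone of dimension at most $2d$. Let $\Delta$ be one of largest dimension.
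\end{proof}

The next lemma is where the symmetry $z=z^{-1}$ enters.

\begin{lemma}\label{lemma:arc}
If $\xi,\xi'\in\KK_{v,w}$, then
$\begin{pmatrix}\xi-\xi'&0\\ v&0\end{pmatrix}$ lies in $\TC_{\widehat w_0}$, where $\widehat w_0\in S_{2m}$ is $\widehat w_h$ for $h=0$.
\end{lemma}
\begin{proof}
Choose arcs $\xi(t)=t^k\xi+\cdots$ and $\xi'(t)=t^k\xi'+\cdots$ in $\NN_{v,w}$. Set
\[x=v(1+\xi(t)),\qquad x'=v(1+\xi'(t)),\qquad u=(1+\xi'(t))^{-1}(1+\xi(t)).\]
Then $u$ is lower unitriangular, $u=1+t^k(\xi-\xi')+\cdots$, and $xu^{-1}=x'$. Consider
\[g(t)=\begin{pmatrix}u&0\\ t^kx&1\end{pmatrix},\qquad
g(t)^{-1}=\begin{pmatrix}u^{-1}&0\\ -t^kx'&1\end{pmatrix}.\]
The arc $g(t)$ has the required leading term.

Fix a small $t\neq0$. Then $x\in B\alpha B$ and $x'\in B\beta B$ for some $\alpha,\beta\leq w$. Suppose $g(t)\in B\sigma B$. The ranks in the southwest block of $g(t)$ give $\sigma(i)=m+\alpha(i)$ for $i\leq m$. Those of $g(t)^{-1}\in B\sigma^{-1}B$ give $\sigma^{-1}(i)=m+\beta(i)$ for $i\leq m$. So $\sigma$ and $\widehat w_0$ lie in the same coset of $S_m\times S_m$, where they correspond to $(\alpha,\beta^{-1})$ and $(w,w^{-1})$. Bruhat order on this coset is the product order. Hence $\sigma\leq\widehat w_0$.
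\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
Let $S$ be a subset of the $N$ windows. We construct a component $Z_S$ of $\TC_z$, and then show that different subsets give different components.

Let $c$ be the permutation, supported on the windows in $S$ and preserving each, such that $zc$ has the relative order of $v$ on each of these windows. Put $y=c^{-1}zc$. This is an involution, and it agrees with $zc$ on the windows. Passing from $z$ to $zc$ permutes consecutive positions, so it removes $d$ inversions for each window in $S$. Passing from $zc$ to $y$ permutes consecutive values, changing their pattern from $w^{-1}$ to $v^{-1}$, and removes $d$ more. Therefore
\begin{equation}\label{eqn:length}
\ell(y)=\ell(z)-2d|S|.
\end{equation}
Let $\sv\subseteq\nn$ be the direct sum of copies of $\sv_v$, placed in the diagonal blocks $I\times I$ for $I\in S$. Let $\Delta_S\subseteq\sv$ be the product of the corresponding copies of the cone $\Delta$ of Lemma~\ref{lemma:join}. Define
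\[Z_S=\overline{B\cdot(f_y+\Delta_S)}.\]
This set is irreducible.

\medskip
\noindent\emph{Step 1: $Z_S\subseteq\TC_z$.}
Partition $\{1,\dots,n\}$ into the sets $I\cup z(I)$ for $I\in S$ and the remaining cycles of $z$. Let $L\subseteq GL_n$ be the group of matrices that are block diagonal for this partition. Then $z\in L$, and $B\cap L$ is the product of the upper triangular groups of the blocks. On a block $I\cup z(I)$, the involution $z$ restricts to $\widehat w_0$.

On each such block take an arc from Lemma~\ref{lemma:arc}. On each remaining $2$-cycle take $\left(\begin{smallmatrix}1&0\\ t^k&1\end{smallmatrix}\right)$, and on each fixed point take $1$. With a common $k$, this gives an arc of lower unitriangular matrices in $\overline{(B\cap L)z(B\cap L)}\subseteq\overline{BzB}$. Its leading coefficient is $f_y$ plus an arbitrary difference $\xi-\xi'$ in each block $I\times I$. Since $\TC_z$ is closed and $B$-stable, it contains $Z_S$.

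\medskip
\noindent\emph{Step 2: $\dim Z_S\geq\ell(z)$.}
We first check that $\sv$ meets the tangent space of $\Omega_y$ at $f_y$ only in $0$. That tangent space consists of the strictly lower triangular parts of the commutators $[U,f_y]$, with $U$ upper triangular. The coordinates on $\sv$ are indexed by the pairs $i>j$ in a common window of $S$ with $y(i)>y(j)$. For such a pair we have $i<y(i)$ and $j<y(j)$, so
\[[U,f_y]_{i,j}=U_{i,y(j)}\qquad\text{and}\qquad [U,f_y]_{y(i),y(j)}=-U_{i,y(j)}.\]
The linear form $M\mapsto M_{i,j}+M_{y(i),y(j)}$ therefore vanishes on the tangent space. On $\sv$ it is the coordinate $M_{i,j}$, because $y(i)>p$. This proves the assertion.

Consequently the differential of the action map $B\times(f_y+\sv)\to\nn$ at $(1,f_y)$ has a kernel of dimension $\dim B-\dim\Omega_y$. Restrict the map to the irreducible variety $B\times(f_y+\Delta_S)$, which contains $(1,f_y)$. Its fiber has dimension at most $\dim B-\dim\Omega_y$ at that point. By (\ref{eqn:dim}) and (\ref{eqn:length}),
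\[\dim Z_S\geq\dim\Omega_y+\dim\Delta_S=\ell(y)+2d|S|=\ell(z).\]
So $Z_S$ is an irreducible component of $\TC_z$.

\medskip
\noindent\emph{Step 3: the $Z_S$ are distinct.}
Elements of $\sv$ vanish below row $p$. Hence for $a\leq p\leq b$ and $M\in B\cdot(f_y+\Delta_S)$,
\[\rank M[a,b]=\rank f_y[a,b]=r_y(a,b).\]
These are therefore the generic ranks on $Z_S$. They determine the values of $y$ on all $N$ windows. As $v\neq w$, they determine $S$.\qed

\section{Drift on a torus}

\subsection{The Kashiwara-Saito pair}
In this section
\[v=21654387,\qquad w=62845173.\]
We have $\ell(v)=8$ and $\ell(w)=16$, so $d=8$. The singularity $\NN_{v,w}$ is the one studied in \cite{KS}; see also \cite{Williamson}. We derive the equations that we need.

There are $20$ cells. In $2\times2$ blocks,
\[1+\xi=\begin{pmatrix}1&0&0&0\\ C&1&0&0\\ C'&0&1&0\\ E&D&D'&1\end{pmatrix}.\]
Multiplying on the left by $v$ exchanges the two middle block rows and reverses the rows within each block. The permutation $w=w^{-1}$ has its ascents at $2,4,6$. So only the conditions (\ref{eqn:rank}) with $a,b\in\{2,4,6\}$ matter. The one for $(a,b)=(2,6)$ says that $E=0$. Given this, they read as follows.
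\[\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
 & b=2 & b=4 & b=6\\ \hline
a=2 & \rank\left(\begin{smallmatrix}C\\ C'\end{smallmatrix}\right)\leq1 & \rank C\leq1 & E=0\\
a=4 & 2+\rank\left(\begin{smallmatrix}C'\\ DC\end{smallmatrix}\right)\leq3 & 2+\rank DC\leq2 & \rank D\leq 1\\
a=6 & 4+\rank(DC+D'C')\leq4 & 2+\rank(DC\ \ D')\leq3 & \rank(D\ \ D')\leq1
\end{array}\]
Thus $\NN_{v,w}$ is the cone defined by
\begin{equation}\label{eqn:KS}
E=0,\qquad \rank\begin{pmatrix}C\\ C'\end{pmatrix}\leq1,\qquad \rank(D\ \ D')\leq1,\qquad DC=D'C'=0.
\end{equation}
In particular, $\KK_{v,w}=\NN_{v,w}$.

Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Up to sign, the $16$ coordinates outside $E$ are the entries of
\[Z=\begin{pmatrix}C^T&C'^T\\ DJ&D'J\end{pmatrix}.\]
These are the cells of the board in Example~\ref{exa:torus}. Put $\bar1=\bar2=1$ and $\bar3=\bar4=2$. For arbitrary scalars $s_{11},s_{12},s_{21},s_{22}$, $x_1,\dots,x_4$ and $y_1,\dots,y_4$, the matrix
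\begin{equation}\label{eqn:param}
Z_{ij}=s_{\bar i\,\bar j}\,x_i\,y_j,
\end{equation}
together with $E=0$, satisfies (\ref{eqn:KS}). The rank conditions are clear. The two products vanish because $\eta^TJ^{-1}\eta=0$ for every $\eta\in\CC^2$.

In (\ref{eqn:param}), each of the four strips formed by two adjacent blocks has rank at most one. On such a strip, three boxes drift as in \cite{LY:drift}. Read every strip cyclically, starting from its diagonal block. Then $\Pi$ is the union of the four starting configurations, and $\Pi'$ is the union of the four final ones. The next proof verifies the covering property directly.

\begin{proposition}\label{prop:KS}
$(v,w)$ is a covering pair.
\end{proposition}
\begin{proof}
Consider the following weights on the entries of $Z$. As in Example~\ref{exa:torus}, row $1$ is drawn at the bottom.
\[\omega=\begin{array}{|cc|cc|}\hline 1&3&0&1\\ 0&1&0&0\\ \hline 0&1&1&3\\ 0&0&0&1\\ \hline\end{array}
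\qquad\qquad
\omega'=\begin{array}{|cc|cc|}\hline 0&0&1&0\\ 1&0&3&1\\ \hline 1&0&0&0\\ 3&1&1&0\\ \hline\end{array}\]
Give the entries of $E$ weight $0$. Both arrays are nonnegative. The zeros of $\omega$ are the cells of $\Pi$, and the zeros of $\omega'$ are the cells of $\Pi'$.

Let $Z$ be as in (\ref{eqn:param}). As $t\to0$, the matrix $t^\omega Z$ tends to the restriction of $Z$ to $\Pi$. If $x_1=x_3=y_1=y_3=1$, the eight entries of this restriction are
\[s_{11},\quad s_{11}x_2,\quad s_{11}y_2,\quad s_{12},\quad s_{21},\quad s_{22},\quad s_{22}x_4,\quad s_{22}y_4.\]
They are algebraically independent. So $\KK_{v,w}^\omega$ contains the $8$-dimensional space of matrices supported on $\Pi$.

To pass from $\omega$ to $\omega'$, subtract $2$ on the even rows and $2$ on the even columns, then add $3$ on the diagonal blocks and $1$ on the other two blocks. Hence $t^{\omega'-\omega}Z$ again has the form (\ref{eqn:param}). It follows that $\KK_{v,w}^\omega$ contains the limit of $t^{\omega'}Z=t^\omega(t^{\omega'-\omega}Z)$, which is the restriction of $Z$ to $\Pi'$. If $x_2=x_4=y_2=y_4=1$, its entries are
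\[s_{11},\quad s_{22},\quad s_{12},\quad s_{12}x_1,\quad s_{12}y_3,\quad s_{21},\quad s_{21}x_3,\quad s_{21}y_1.\]
So $\KK_{v,w}^\omega$ also contains the $8$-dimensional space of matrices supported on $\Pi'$.

Thus $\Pi'$ and $\Pi$, each enlarged by the four cells of $E$, are $\omega$-configurations. Together they contain every cell.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The involution in (I) is $\widehat w_0$, and $\{1,\dots,8\}$ is a $w$-window below $8$. This remains true after appending fixed points. So (I) follows from Proposition~\ref{prop:KS} and Theorem~\ref{thm:criterion}.

For (II), let $N=\lfloor n/16\rfloor$. Define an involution by
\[z(8s+i)=8N+8s+w(i)\qquad(0\leq s<N,\ \ 1\leq i\leq8),\]
with all positions beyond $16N$ fixed. It has $N$ disjoint $w$-windows below $8N$.

For (III), fix $L$, put $p=8L$, and choose an involution $z\in S_n$ uniformly at random. The distribution is invariant under conjugation, so $z(i)=j$ has probability at most $1/(n-1)$ when $i\neq j$. The probability that $z(i)=i$ is $a_{n-1}/a_n$, where $a_n$ is the number of involutions. This tends to $0$, because $a_n=a_{n-1}+(n-1)a_{n-2}$ and $a_{n-1}/a_{n-2}\geq 1$ give $(a_n/a_{n-1})^2\geq n-1$; here we use the standard log-convexity of $a_n$. Hence, with probability tending to $1$, all of $z(1),\dots,z(p)$ exceed $p$.

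Condition on this event. By invariance under conjugation by $S_p$, the relative order of $z(1),\dots,z(p)$ is uniform. Cut $\{1,\dots,p\}$ into $L$ intervals of length $8$. Each is a $w$-window below $p$ with probability $1/8!$, independently of the others. By Theorem~\ref{thm:criterion}, the upper limit of the proportion in (III) is at most the probability that a binomial variable with parameters $(L,1/8!)$ does not exceed $\log_2K$. Now let $L\to\infty$.\qed

\section{The proof of Theorem~\ref{thm:positive}}

Fix a covexillary $w\in S_m$ and put $\kappa=\binom m2-\ell(w)$. Let $\XX$ be the {\bf matrix Schubert variety} of all $m\times m$ matrices satisfying (\ref{eqn:rank}). We use the following facts from \cite{Fulton}.
\begin{itemize}
\item $\XX$ is an irreducible cone of codimension $\kappa$. It is a finite union of $B\times B$-orbits, each containing a partial permutation matrix.
\item The elements $e=(a,b)$ of $\Ess(w)$ can be ordered so that both $a$ and $b$ weakly increase.
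\item The union $\lambda(w)$ of the rectangles of size $(m-b-r_w(e))\times(a-r_w(e))$, for $e\in\Ess(w)$, placed at a common corner, is a Young diagram with $\kappa$ boxes.
\end{itemize}

\subsection{Secants on a planar board}
A {\bf limit secant} is a pair of matrices $(A,Q)$ for which $\XX$ contains arcs $x(t),x'(t)$ with
\[x(0)=x'(0)=A,\qquad x(t)-x'(t)=t^kQ+O(t^{k+1}),\qquad k\geq 1.\]
(Such pairs form the tangent star cone of \cite{SUV}.) If $A$ is a smooth point of $\XX$, then $Q$ is tangent to $\XX$ at $A$.

\begin{proposition}\label{prop:secants}
The limit secants $(A,Q)$ with $A$ a singular point of $\XX$ lie in a constructible set of codimension greater than $2\kappa$ in the space of pairs of matrices.
\end{proposition}
\begin{proof}
Let $y$ be a partial permutation matrix at which $\XX$ is singular. Let $F$ be the closure of the set of $Q$ such that $(y,Q)$ is a limit secant. The set of limit secants is $B\times B$-stable, so $F$ is preserved by the stabilizer of $y$. It suffices to show that the codimensions of $ByB$ and of $F$ add up to more than $2\kappa$.

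For $e=(a,b)\in\Ess(w)$, let $R_e$ and $C_e$ be the sets of zero rows and zero columns of $y[a,b]$. Put $c_e=r_w(e)-\rank y[a,b]$. For $x$ near $y$, let $S_e(x)$ be the Schur complement in $x[a,b]$ of the submatrix on the nonzero rows and columns of $y[a,b]$. This is an $R_e\times C_e$ matrix. It vanishes on $ByB$ and has rank at most $c_e$ on $\XX$. Its differential at $y$ sends $Q$ to the submatrix $Q_e$ on $R_e\times C_e$.

As $e$ runs through $\Ess(w)$ in order, $C_e$ grows and $R_e$ shrinks. After reordering rows and columns, the sets $R_e\times C_e$ are therefore rectangles with the common corner $(1,1)$. For $s=0,1,2$, let $\Lambda_s$ be the union of the rectangles of size
\[(|R_e|-sc_e)\times(|C_e|-sc_e)\]
at this corner, omitting those with a nonpositive side. Then $\Lambda_1=\lambda(w)$ is the starting configuration of \cite{LY:drift}, and $\Lambda_0$ is its board. Let $n_s(\delta)$ be the number of cells of $\Lambda_s$ on the diagonal $\{(i,j):j-i=\delta\}$. If $\nu_e(\delta)$ is the number of cells of $R_e\times C_e$ on that diagonal, then
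\begin{equation}\label{eqn:convex}
n_s(\delta)=\max\Big(0,\ \max_e\big(\nu_e(\delta)-sc_e\big)\Big).
\end{equation}

Every tangent vector $Q$ to $ByB$ at $y$ has $Q_e=0$ for all $e$. So $ByB$ has codimension at least $|\Lambda_0|$.

For a limit secant $(y,Q)$, we have $S_e(x(t))-S_e(x'(t))=t^kQ_e+\cdots$. Hence $\rank Q_e\leq2c_e$ on $F$. Choose a term order in which the leading term of each minor is its main diagonal. The initial ideal of $F$ contains the product of any $2c_e+1$ variables on one diagonal of $R_e\times C_e$. On each component of the initial scheme, at least $n_2(\delta)$ coordinates on the diagonal $\delta$ must therefore vanish. So $F$ has codimension at least $|\Lambda_2|$.

It remains to prove $|\Lambda_0|+|\Lambda_2|>2|\Lambda_1|$. The right side of (\ref{eqn:convex}) is convex in $s$, so $n_0(\delta)+n_2(\delta)\geq2n_1(\delta)$. Suppose that equality holds for all $\delta$. In a Young diagram, the number of cells on a diagonal drops by $0$ or $1$ with each step away from the main diagonal. At each step the three drops satisfy $\epsilon_0+\epsilon_2=2\epsilon_1$, so they are equal. As all three counts eventually vanish, $\Lambda_0=\Lambda_1$.

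Each corner of $\Lambda_0$ now lies in one of the rectangles forming $\Lambda_1$. That rectangle has $c_e=0$, since otherwise the next cell on the diagonal would lie in $\Lambda_0$. Thus the rectangles with $c_e=0$ cover $\Lambda_0$. For these $e$, the matrix $S_e$ vanishes on $\XX$. This gives $|\Lambda_0|=\kappa$ independent linear equations on the tangent space of $\XX$ at $y$. So $\XX$ is smooth at $y$, a contradiction.
\end{proof}

\subsection{Irreducibility of the tangent cone}
Let $z=\widehat w_h$ with $h\geq2m$. It has $2\kappa$ non-inversions, so $\TC_z$ has pure codimension $2\kappa$ in $\nn$. Divide matrices into blocks of sizes $m,h,m$, and define
\[\Phi(M)=\big(M_{31},\,(M^2)_{31}\big)=\big(M_{31},\ M_{31}M_{11}+M_{32}M_{21}+M_{33}M_{31}\big).\]

If $M\in\TC_z$, then $\Phi(M)$ is a limit secant. To see this, take an arc $g=1+G$ in $\overline{BzB}$ with $G=t^kM+\cdots$. Since $z=z^{-1}$, the $(3,1)$ blocks of both $g$ and $g^{-1}$ lie in $\XX$. So
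\[x=t^{-k}G_{31}\qquad\text{and}\qquad x'=t^{-k}(G-G^2+G^3-\cdots)_{31}\]
are arcs in $\XX$. They start at $M_{31}$, and $x-x'=t^k(M^2)_{31}+\cdots$.

Let $Y$ be a locally closed set of pairs $(A,Q)$, of codimension $c$. Consider the $M\in\Phi^{-1}(Y)$ with $\rank M_{32}=m-i$. The condition on the rank has codimension $i(h-m+i)$. Once $\Phi(M)$ and all blocks other than $M_{21}$ are fixed, $M_{21}$ is subject to affine-linear equations of rank $m(m-i)$. So this locus has codimension at least
\[c+i(h-m+i)-mi=c+i(h-2m+i)\]
in $\nn$. This exceeds $c$ when $i\geq1$. When $i=0$, the locus is an affine bundle over the product of $Y$ with an irreducible variety. It is then irreducible if $Y$ is.

Apply this first to the tangent bundle of the smooth locus of $\XX$, which is irreducible of codimension $2\kappa$. Then apply it to the pieces of the set in Proposition~\ref{prop:secants}. We find that $\TC_z$ lies in the union of one irreducible set of codimension $2\kappa$ and a set of larger codimension. Hence $\TC_z$ is irreducible, and it equals its component $\overline{\Omega_z}$.\qed

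\section{Another conjecture on tangent cones}

The quadrics $(M^2)_{ij}$ of Section~4 also bear on the question of when two permutations have the same tangent cone. D.~Fuchs, A.~Kirillov, S.~Morier-Genoud and V.~Ovsienko \cite{FKMO} studied this using the \emph{pillar entries} of the rank matrix, whose positions are the elements of $\Ess(w)$. They conjectured that if $\TC_w=\TC_{w'}$, then $w$ and $w'$ have the same pillar entries, up to transposing some of them. In particular, the numbers of pillar entries would agree.

\begin{proposition}
The permutations $w=465213$ and $w'=456312$ have the same tangent cone, but $|\Ess(w)|=2$ and $|\Ess(w')|=3$.
\end{proposition}
\begin{proof}
We have $\Ess(w)=\{(1,4),(5,2)\}$ and $\Ess(w')=\{(1,4),(2,5),(5,1)\}$. Let $g=1+M$ be lower unitriangular, and write $\bar g=g^{-1}$. The conditions (\ref{eqn:rank}) become
\[g_{51}=g_{61}=\bar g_{62}=\bar g_{61}=0\ \ \text{for $w$},\qquad
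g_{51}=g_{61}=g_{62}=\bar g_{61}=0\ \ \text{for $w'$}.\]
In both lists, replace $\bar g_{61}$ by $g_{61}+\bar g_{61}$. Up to sign, the lowest-degree forms are then $M_{51}$, $M_{61}$, $M_{62}$ and $(M^2)_{61}$. They are a regular sequence, so they define the tangent cone. In both cases it is
\[\{M_{51}=M_{61}=M_{62}=0,\ \ M_{63}M_{31}+M_{64}M_{41}=0\}.\qedhere\]
\end{proof}

\section{Concluding remarks}

The Weyl groups of types $B_n$, $C_n$ and $D_n$ contain $S_n$ as a standard parabolic subgroup, and this inclusion does not change Schubert varieties. So for $n\geq16$, these groups also contain involutions with reducible tangent cones.

We do not claim that $16$ is the smallest $n$ for which Conjecture~\ref{conj:ign} fails. A covering pair in $S_m$ with $m<8$ would lower it to $2m$. By Theorems~\ref{thm:criterion} and~\ref{thm:positive}, the top of such a pair must contain $3412$. We also do not know whether the hypothesis $h\geq2m$ in Theorem~\ref{thm:positive} can be dropped.

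Li and Yong \cite{LY:drift} argue for a parallel between the intersection cohomology of Schubert varieties and their tangent cones. Theorem~\ref{thm:main} fits this view. The singularity that gives a reducible characteristic cycle in \cite{KS} here gives a reducible tangent cone, while the characteristic cycle and the tangent cone each have one component known in advance.

\begin{question}
If $(v,w)$ is a covering pair, must the conormal variety of $X_v$ occur in the characteristic cycle of the intersection cohomology sheaf of $X_w$?
\end{question}

\end{document}
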